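\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title[Distances between solutions via a barrier]
{A barrier proof of the estimate for the distances between solutions to Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of Bogachev and Shaposhnikov for the weighted $L^1$-distance between
probability solutions to two Kolmogorov equations. It uses one explicit barrier, the maximum principle,
and the classical $L^p$-theory of non-divergence equations. No Harnack inequality is needed, and the Dini mean oscillation
condition on the diffusion matrices can be replaced by uniform continuity.
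\end{abstract}

\maketitle

\section{Introduction}

The papers \cite{BKS} and \cite{BRS18} contain bounds for the distance between probability solutions
$\varrho_\mu$ and $\varrho_\sigma$ to the Kolmogorov equations
$$
\partial_{x_i}\partial_{x_j}(a^{ij}_\mu\varrho_\mu)-\partial_{x_i}(b^i_\mu\varrho_\mu)=0,\qquad
\partial_{x_i}\partial_{x_j}(a^{ij}_\sigma\varrho_\sigma)-\partial_{x_i}(b^i_\sigma\varrho_\sigma)=0,
$$
where repeated indices are summed. These bounds, like the bound for the Kantorovich distance in \cite{FM},
require Sobolev regularity of the diffusion coefficients. Bogachev and Shaposhnikov \cite[Theorem~3.4]{BS} removed this requirement.
For uniformly elliptic matrices of Dini mean oscillation, dissipative drifts growing at most like $|x|^\beta$,
and all $r>1$, $k\ge1$, they proved that
\begin{multline}\label{main}
\|(1+|x|^k)(\varrho_\mu-\varrho_\sigma)\|_{L^1(\R^d)}\le
C\|A_\mu-A_\sigma\|_{L^r(\R^d,\varrho_\sigma\,dx)}\\
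+C\int_{\R^d}|b_\mu-b_\sigma|(1+|x|^{\beta+k})\varrho_\sigma\,dx .
\end{multline}

The main difficulty is to bound a solution $u$ to the Poisson equation on $\R^d$ by quantities that involve no derivatives
of the matrix. In \cite{BS} the matrix is first smoothed, and a solution with preliminary growth bounds is taken from \cite{BRS18}.
This solution is estimated on a ball by combining an energy identity, a lower bound for the density,
the Poincar\'e inequality and a local maximum principle, and the estimate is then extended to the whole space.
The lower bound comes from the Harnack inequality for double divergence form equations (see \cite{DEK} and \cite{BRS23}),
which is where the Dini condition enters. For merely continuous matrices that inequality is false \cite{Bau}.

In this paper we estimate $u$ without using the density at all. Under the usual dissipativity condition,
the function $|x|^{-\alpha}$ with large $\alpha$ is a subsolution on all of $\R^d\setminus\{0\}$.
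Subtracting a multiple of it from a Lyapunov function, we get a barrier that bounds $u$ everywhere
by its maximum $S$ over an \emph{arbitrarily small} ball $B(0,\delta)$. If $u(0)=0$, the interior gradient estimate
then gives $S\le C\delta S+C(\delta)$, and it remains to fix a small $\delta$.
The integrability of the density, which in \cite{BS} rests on an estimate from \cite{BKRS}, is also proved here directly.
Thus the only facts about elliptic equations needed for \eqref{main} are three theorems from Chapter~9 of \cite{GT}.
We obtain \eqref{main}, as well as the theorem on the Poisson equation \cite[Theorem~3.2]{BS}, for uniformly continuous
matrices in every dimension $d\ge1$.

Several ingredients are borrowed. The reduction to the Poisson equation follows \cite{BRS18} and \cite{BS};
the rescaling in the gradient estimate and the integration over centers of unit balls are taken from \cite{BS}.
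Radial barriers are classical in Hopf's lemma and in Khasminskii's recurrence criteria \cite{Kh}.
Lyapunov bounds for the Poisson equation appear in \cite{GM} and \cite{PV}, and approximation of ergodic problems by problems on balls is
standard (see, e.g., \cite{BM}). The ergodic problem on $\R^d$ is solved in \cite{BC} by means of a Lyapunov function and
the Krylov--Safonov estimates, which we do not need. Lemma~\ref{lem2} is a variant of the duality argument
of \cite{BKR} (see also \cite{BS17}), and its conclusion is not new. A semigroup approach to the Poisson equation and to
stability estimates, for locally H\"older diffusion matrices, is developed in \cite{XXZ} and \cite{HWX}.
For the general theory, see \cite{BKRS}.

\section{Notation and terminology}

We write $B(z,R)$ for the open ball with center $z$ and radius $R$. Matrices carry the Hilbert--Schmidt norm.
The space $W^{p,2}$ consists of the functions whose derivatives of order at most two lie in $L^p$.
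We always have $p>d$, so these functions are taken to be continuously differentiable.

Let $A=(a^{ij})$ be a symmetric matrix function and $b=(b^i)$ a Borel vector field on $\R^d$.
The pair $(A,b)$ is said to satisfy Condition~(U) if for all $x,y\in\R^d$
\begin{gather}
\lambda I\le A(x)\le\lambda^{-1}I,\qquad |A(x)-A(y)|\le\omega(|x-y|),\tag{${\rm U}_a$}\\
\langle b(x),x\rangle\le\beta_1-\beta_2|x|^2,\qquad |b(x)|\le\beta_3(1+|x|)^\beta,\tag{${\rm U}_b$}
\end{gather}
where $\lambda,\beta_1,\beta_2,\beta_3>0$, $\beta\ge1$, and $\omega$ is a nondecreasing function with $\omega(0+)=0$.
We call $d,\lambda,\omega,\beta,\beta_1,\beta_2,\beta_3$ the \emph{data}.

Condition (H) of \cite{BS} differs from (U) in one respect: the entries $f=a^{ij}$ are continuous and are required to satisfy
$\int_0^1\omega_f(t)t^{-1}\,dt<\infty$, where $\omega_f(t)$ is the supremum of the mean oscillations of $f$ over balls of radius $t$.
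Comparison of averages over balls with geometrically decreasing radii gives the well-known inequality
$$
|f(x)-f(y)|\le C(d)\int_0^{4|x-y|}\frac{\omega_f(t)}{t}\,dt
$$
(see \cite{Sp} and \cite[Appendix]{HK}). Hence (H) implies (U), with data determined by the quantities in (H).

Put
$$
Lu=L_{A,b}u=\tr(AD^2u)+\langle b,\nabla u\rangle .
$$
A probability solution to $L^*\varrho=0$ is a probability density $\varrho$ such that
$\int L\varphi\,\varrho\,dx=0$ for every $\varphi\in C_0^\infty(\R^d)$. Integrals with no indicated domain are over $\R^d$.

We use the following facts from \cite{GT}; for $d=1$ they are elementary. In all three, $p>d$, the matrix $A$ satisfies $({\rm U}_a)$,
and the only assumption on $b$ is that $|b|\le\Lambda$ on the set considered.

\smallskip
(a) \emph{Maximum principle} \cite[Theorem 9.1]{GT}. If $\Omega$ is open and bounded,
$u\in W^{p,2}_{loc}(\Omega)\cap C(\overline\Omega)$ and $Lu\ge f$ a.e., then
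$$
\sup_\Omega u\le\sup_{\partial\Omega}u+C(d,\lambda,\Lambda,\operatorname{diam}\Omega)\|f\|_{L^d(\Omega)}.
$$

(b) \emph{Solvability} \cite[Theorem 9.15]{GT}. If $B$ is a ball and $f\in L^p(B)$, there is a unique
$u\in W^{p,2}(B)$ with $Lu=f$ a.e. in $B$ and $u=0$ on $\partial B$.

\smallskip
(c) \emph{Interior estimate} (\cite[Theorem 9.11]{GT} and the Sobolev embedding). If $u\in W^{p,2}(B(z,2R))$, then
$$
\|u\|_{C^1(B(z,R))}+\|u\|_{W^{p,2}(B(z,R))}\le C\Bigl(\sup_{B(z,2R)}|u|+\|Lu\|_{L^p(B(z,2R))}\Bigr),
$$
where $C=C(d,p,\lambda,\omega,\Lambda,R)$.

\smallskip
From now on, $C$ stands for constants that depend only on the data and on the exponents $k,p,m,r$ occurring in the
statement being proved.

\section{Main results}

The first lemma supplies a Lyapunov function $V$ and the barrier $W$.

\begin{lemma}\label{lem1}
Let Condition {\rm(U)} hold, $k\ge1$, and $V(x)=(1+|x|^2)^{k/2}$. There are positive numbers $\gamma,K,\alpha,\kappa$,
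depending only on $k$ and the data, such that with $W=2V-\kappa|x|^{-\alpha}$ we have
$$
LV\le K-\gamma V\ \text{ on }\R^d,\qquad LW\le-K-\gamma V\ \text{ on }\R^d\setminus\{0\}.
$$
Every probability solution $\varrho$ to $L^*\varrho=0$ satisfies $\int V\varrho\,dx\le K/\gamma$.
\end{lemma}

\begin{proof}
Differentiation gives
$$
LV\le\frac{kV}{1+|x|^2}\Bigl(\frac{d+k}{\lambda}+\beta_1-\beta_2|x|^2\Bigr),
$$
so the first inequality holds with $\gamma=k\beta_2/2$ and large $K$. Define $\alpha$ by $\alpha\lambda=d/\lambda+\beta_1$. For $x\ne0$,
$$
L|x|^{-\alpha}=\alpha|x|^{-\alpha-2}\Bigl((\alpha+2)\frac{\langle Ax,x\rangle}{|x|^2}-\tr A-\langle b,x\rangle\Bigr)
\ge2\alpha\lambda|x|^{-\alpha-2}.
$$
The second inequality follows once $\kappa$ is so large that $2\kappa\alpha\lambda|x|^{-\alpha-2}\ge3K$ on the bounded
set $\{\gamma V\le3K\}$.

For the last claim we use the standard truncation (cf. \cite[\S2.3]{BKRS}). Take a smooth concave function $h$ with
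$h'=1$ on $(-\infty,N]$ and $h=0$ on $[N+1,\infty)$. Then $h(V)\in C_0^\infty(\R^d)$ and
$L(h(V))\le h'(V)LV\le K-\gamma V\mathbf 1_{\{V\le N\}}$. Integrate against $\varrho$ and let $N\to\infty$.
\end{proof}

Next we solve the Poisson equation. No solution to the Kolmogorov equation is involved at this stage.

\begin{theorem}\label{th1}
Let Condition {\rm(U)} hold, $p>d$, $k\ge1$, and let $\psi$ be a measurable function with $|\psi(x)|\le M(1+|x|^k)$.
Then there are $c\in\R$ and $u\in W^{p,2}_{loc}(\R^d)$ such that $Lu=\psi-c$ a.e. and, for all $z\in\R^d$,
\begin{gather*}
|u(z)|\le CM(1+|z|)^k,\qquad|\nabla u(z)|\le CM(1+|z|)^{k+\beta},\\
\|u\|_{W^{p,2}(B(z,1))}\le CM(1+|z|)^{k+2\beta}.
\end{gather*}
\end{theorem}

\begin{proof}
By homogeneity we may take $M=\gamma/2$, so that $|\psi|\le\gamma V$.
Fix $R>2$. For $c\in\R$, let $u_c$ be the solution to $Lu_c=\psi-c$ in $B(0,R)$ that vanishes on the boundary.
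By Lemma~\ref{lem1},
$$
L(V+u_K)\le0,\qquad L(V-u_{-K})\le0 .
$$
On the boundary both $V+u_K$ and $V-u_{-K}$ equal $(1+R^2)^{k/2}>V(0)$, so (a) gives $u_{-K}(0)<0<u_K(0)$.
Since $u_c(0)$ is affine in $c$, it vanishes for some $c\in(-K,K)$. The corresponding function $u=u_c$ satisfies
$$
u(0)=0,\qquad u|_{\partial B(0,R)}=0,\qquad|Lu|\le K+\gamma V .
$$

Let $0<\delta<1$ and $S=\max_{|x|\le\delta}|u(x)|$. On the annulus $\delta<|x|<R$ consider $F=S+\kappa\delta^{-\alpha}+W$.
There $F\ge S$, so $F\ge|u|$ on both boundary spheres, and $L(F\pm u)\le0$ by Lemma~\ref{lem1}.
By (a), $|u|\le F$ in the annulus. Consequently,
\begin{equation}\label{bar}
|u|\le S+\kappa\delta^{-\alpha}+2V\quad\text{in }B(0,R).
\end{equation}
Now use $u(0)=0$ and apply (c) in $B(0,2)$:
$$
S\le\delta\sup_{B(0,1)}|\nabla u|\le C_1\delta\,(S+\kappa\delta^{-\alpha}+1),
$$
where $C_1\ge1$ depends on neither $\delta$ nor $R$. The choice $\delta=1/(2C_1)$ gives $S\le\kappa\delta^{-\alpha}+1$,
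and \eqref{bar} becomes $|u|\le CV$ with $C$ independent of $R$.

By (c), these solutions stay bounded in $W^{p,2}$ on each fixed ball as $R\to\infty$. Along a sequence of radii they converge
on every ball, uniformly and weakly in $W^{p,2}$, and the numbers $c$ converge too. The limits satisfy
$Lu=\psi-c$ on $\R^d$, $|c|\le K$ and $|u|\le CV$.

Given $z$, put $t=(1+|z|)^{-\beta}\le1$. The function $v(y)=u(z+ty)$ solves in $B(0,2)$ the equation with matrix $A(z+ty)$,
drift $tb(z+ty)$ and right-hand side $t^2(\psi(z+ty)-c)$. This matrix satisfies $({\rm U}_a)$ with the same $\lambda$ and $\omega$,
and the drift is bounded by $3^\beta\beta_3$. Hence (c) gives
$$
t|\nabla u(z)|=|\nabla v(0)|\le C(1+|z|)^k,
$$
which is the second estimate. It follows that
$$
|\tr(AD^2u)|\le|\psi-c|+|b||\nabla u|\le C(1+|x|)^{k+2\beta},
$$
and the third estimate is (c) in $B(z,2)$ for the operator with zero drift.
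\end{proof}

To use $u$ as a test function, we have to integrate $D^2u$ against a probability solution. For $m\ge0$ set
$$
\|f\|_{p,m}=\sup_{z\in\R^d}(1+|z|)^{-m}\|f\|_{L^p(B(z,1))}.
$$

\begin{lemma}\label{lem2}
Let Condition {\rm(U)} hold, $p>d$, $m\ge0$, and let $\varrho$ be a probability solution to $L^*\varrho=0$.
Then for every measurable function $f$
\begin{equation}\label{int}
\int|f|\varrho\,dx\le C\|f\|_{p,m}.
\end{equation}
If $u\in W^{p,2}_{loc}(\R^d)$ and $\bigl\||u|+|\nabla u|+|D^2u|\bigr\|_{p,m}<\infty$, then $\int Lu\,\varrho\,dx=0$.
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$ and fix $\zeta\in C_0^\infty(B(0,2))$ with $\zeta\ge0$ and $\zeta=1$ on $B(0,1)$. For $z\in\R^d$ put
$$
g(x)=\zeta(x-z)\varrho(x),\qquad J(z)=\int_{B(z,2)}(1+|b|)\varrho\,dx .
$$
If $\varphi$ is smooth in $B(z,2)$, then the equation $L^*\varrho=0$ tested with $\zeta(x-z)\varphi(x)$ gives
\begin{equation}\label{test}
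\int g\tr(AD^2\varphi)\,dx\le CJ(z)\|\varphi\|_{C^1(B(z,2))}.
\end{equation}

A subscript $\varepsilon\in(0,1)$ will denote convolution with a standard even nonnegative mollifier supported in $B(0,\varepsilon)$.
The function $g_\varepsilon$ is nonnegative, bounded and supported in $B(z,3)$. Let $G=\|g_\varepsilon\|_{L^q}<\infty$ and
$h=(g_\varepsilon)^{q-1}$, so that $\|h\|_{L^p}=G^{q-1}$. Let $v$ solve $\tr(AD^2v)=h$ in $B(z,6)$ with zero boundary values.
By (a) and (c),
$$
\|v\|_{C^1(B(z,3))}+\|D^2v\|_{L^p(B(z,3))}\le CG^{q-1}.
$$
Mollifying the equation for $v$, we find that in $B(z,2)$
$$
h_\varepsilon\le\tr(AD^2v_\varepsilon)+\omega(\varepsilon)\,|D^2v|_\varepsilon .
$$
Multiply by $g\ge0$, integrate, and use \eqref{test} with $\varphi=v_\varepsilon$:
\begin{align*}
G^q=\int gh_\varepsilon\,dx&\le CJ(z)G^{q-1}+\omega(\varepsilon)\int_{B(z,3)}g_\varepsilon|D^2v|\,dx\\
&\le CJ(z)G^{q-1}+C\omega(\varepsilon)G^q .
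\end{align*}
For small $\varepsilon$ the last term is absorbed, and $G\le2CJ(z)$. By Fatou's lemma,
$$
\|\varrho\|_{L^q(B(z,1))}\le CJ(z).
$$
Therefore $\int_{B(z,1)}|f|\varrho\,dx\le C\|f\|_{p,m}(1+|z|)^mJ(z)$. Integration in $z$ gives \eqref{int}, because
$$
\int(1+|z|)^mJ(z)\,dz\le C\int(1+|x|)^{m+\beta}\varrho\,dx\le C
$$
by Fubini's theorem and Lemma~\ref{lem1}.

Since $\varrho\in L^q_{loc}$, the identity $\int L\varphi\,\varrho\,dx=0$ extends by density to compactly supported
$\varphi\in W^{p,2}(\R^d)$. Take $\varphi=\zeta(x/N)u$ with $N\ge1$. Then
$|L\varphi|\le C(1+|x|)^\beta(|u|+|\nabla u|+|D^2u|)$, and this majorant is integrable against $\varrho$ by \eqref{int}
with $m+\beta$ in place of $m$. Let $N\to\infty$.
\end{proof}

We can now prove the main estimate. As (H) implies (U), the next statement contains \cite[Theorem 3.4]{BS}.

\begin{theorem}\label{th2}
Let $(A_\mu,b_\mu)$ and $(A_\sigma,b_\sigma)$ satisfy Condition {\rm(U)} with common data, and let $\varrho_\mu$ and $\varrho_\sigma$
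be probability solutions to the corresponding Kolmogorov equations. Then \eqref{main} holds for all $r>1$ and $k\ge1$,
with $C$ depending only on $r$, $k$ and the data.
\end{theorem}

\begin{proof}
Denote the two operators by $L_\mu$ and $L_\sigma$, and let $r'=r/(r-1)$. Apply Theorem~\ref{th1} to $L_\mu$ with
$$
\psi=(1+|x|^k)\operatorname{sign}(\varrho_\mu-\varrho_\sigma),\qquad p=(d+1)r' .
$$
By Lemma~\ref{lem2}, the resulting function $u$ satisfies $\int L_\mu u\,\varrho_\mu\,dx=\int L_\sigma u\,\varrho_\sigma\,dx=0$.
Since $L_\mu u=\psi-c$ and $\varrho_\mu-\varrho_\sigma$ has zero integral, the left-hand side of \eqref{main} equals
\begin{multline*}
\int L_\mu u\,(\varrho_\mu-\varrho_\sigma)\,dx=\int(L_\sigma u-L_\mu u)\varrho_\sigma\,dx\\
\le\|A_\mu-A_\sigma\|_{L^r(\varrho_\sigma dx)}\|D^2u\|_{L^{r'}(\varrho_\sigma dx)}
+\int|b_\mu-b_\sigma||\nabla u|\varrho_\sigma\,dx .
\end{multline*}
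By Theorem~\ref{th1}, $|\nabla u|\le C(1+|x|^{\beta+k})$, and the function $f=|D^2u|^{r'}$ has $\|f\|_{d+1,m}\le C$
for $m=(k+2\beta)r'$. Hence $\|D^2u\|_{L^{r'}(\varrho_\sigma dx)}\le C$ by \eqref{int}, and \eqref{main} follows.
\end{proof}

The result on the Poisson equation in \cite[Theorem 3.2]{BS} is recovered as well. As in the proof given there,
the constants depend also on $k$.

\begin{corollary}
In Theorem~{\rm\ref{th1}} one has $c=\int\psi\varrho\,dx$ for every probability solution $\varrho$ to $L^*\varrho=0$.
In particular, $Lu=\psi$ if this integral vanishes. Moreover,
$$
\int\frac{|D^2u|^p}{1+|x|^s}\,dx\le CM^p,\qquad s=(k+2\beta)p+d+1 .
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{lem2}, $\int(\psi-c)\varrho\,dx=0$. By Theorem~\ref{th1}, the integral of $|D^2u|^p/(1+|x|^s)$ over $B(z,1)$ is at most
$CM^p(1+|z|)^{-d-1}$; integrate this in $z$.
\end{proof}

\section{An application to nonlinear equations}

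Theorem~\ref{th2} also removes the Dini condition from \cite[Theorem 4.1]{BS}, whose contraction argument we repeat.
Let $k\ge1$, and let $\mathcal P_k$ be the set of probability densities with a finite moment of order $k$. It is complete in the metric
$d_k(\varrho_1,\varrho_2)=\|(1+|x|^k)(\varrho_1-\varrho_2)\|_{L^1(\R^d)}$.

\begin{theorem}
Let the pairs $(A_\varrho,b_\varrho)$, $\varrho\in\mathcal P_k$, satisfy Condition {\rm(U)} with common data, and let $m\ge0$.
There is $\varepsilon>0$, depending only on $k$, $m$ and the data, with the following property. If
$$
|A_{\varrho_1}(x)-A_{\varrho_2}(x)|+|b_{\varrho_1}(x)-b_{\varrho_2}(x)|\le\varepsilon(1+|x|^m)\,d_k(\varrho_1,\varrho_2)
$$
for all $x,\varrho_1,\varrho_2$, then the equation $L^*_{A_\varrho,b_\varrho}\varrho=0$ has exactly one solution in $\mathcal P_k$.
\end{theorem}

\begin{proof}
By \cite{BR}, a linear Kolmogorov equation with a continuous nondegenerate matrix and a locally bounded drift has
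a probability solution whenever there is $V\in C^2(\R^d)$ with $V\to+\infty$ and $LV\to-\infty$ at infinity.
Lemma~\ref{lem1} provides such a function. So for each $\varrho\in\mathcal P_k$ the equation with coefficients $A_\varrho,b_\varrho$
has a probability solution $\Phi(\varrho)$. It is unique by Theorem~\ref{th2}, and each of its moments is bounded uniformly in $\varrho$
by Lemma~\ref{lem1}. Theorem~\ref{th2} with $r=2$ now gives
$d_k(\Phi(\varrho_1),\Phi(\varrho_2))\le C\varepsilon\,d_k(\varrho_1,\varrho_2)$.
If $C\varepsilon<1$, then $\Phi$ has exactly one fixed point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M. Bardi, A. Cesaroni, Liouville properties and critical value of fully nonlinear elliptic operators,
J. Differential Equations 261 (2016), 3775--3799.

\bibitem{BM} G. Barles, J. Meireles, On unbounded solutions of ergodic problems in $\R^m$ for viscous Hamilton--Jacobi equations,
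arXiv:1609.04596.

\bibitem{Bau} P. Bauman, Equivalence of the Green's functions for diffusion operators in $\R^n$: a counterexample,
Proc. Amer. Math. Soc. 91 (1984), 64--68.

\bibitem{BKS} V.I. Bogachev, A.I. Kirillov, S.V. Shaposhnikov, Distances between stationary distributions of diffusions and
solvability of nonlinear Fokker--Planck--Kolmogorov equations, Theory Probab. Appl. 62 (2018), 12--34.

\bibitem{BKR} V.I. Bogachev, N.V. Krylov, M. R\"ockner, On regularity of transition probabilities and invariant measures of
singular diffusions under minimal conditions, Comm. Partial Differential Equations 26 (2001), 2037--2080.

\bibitem{BKRS} V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov, Fokker--Planck--Kolmogorov equations,
Amer. Math. Soc., Providence, 2015.

\bibitem{BR} V.I. Bogachev, M. R\"ockner, A generalization of Khasminskii's theorem on the existence of invariant measures
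for locally integrable drifts, Theory Probab. Appl. 45 (2000), 363--378.

\bibitem{BRS18} V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov, The Poisson equation and estimates for distances between
stationary distributions of diffusions, J. Math. Sci. 232 (2018), 254--282.

\bibitem{BRS23} V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov, Zvonkin's transform and the regularity of solutions to double
divergence form elliptic equations, Comm. Partial Differential Equations 48 (2023), 119--149.

\bibitem{BS17} V.I. Bogachev, S.V. Shaposhnikov, Integrability and continuity of solutions to double divergence form equations,
Ann. Mat. Pura Appl. 196 (2017), 1609--1635.

\bibitem{BS} V.I. Bogachev, S.V. Shaposhnikov, Estimates for the distances between solutions to Kolmogorov equations with
diffusion matrices of low regularity, arXiv preprint, December 2025.

\bibitem{DEK} H. Dong, L. Escauriaza, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: Part~II,
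Math. Ann. 370 (2018), 447--489.

\bibitem{FM} M. Fathi, D. Mikulincer, Stability estimates for invariant measures of diffusion processes, with applications to
stability of moment measures and Stein kernels, arXiv:2010.14178.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, Elliptic partial differential equations of second order, Springer, Berlin, 2001.

\bibitem{GM} P.W. Glynn, S.P. Meyn, A Liapounov bound for solutions of the Poisson equation, Ann. Probab. 24 (1996), 916--931.

\bibitem{HWX} S. Hua, T. Wang, L. Xie, Long-time behavior of McKean--Vlasov stochastic systems with singular coefficients,
arXiv:2609.27267.

\bibitem{HK} S. Hwang, S. Kim, Green's function for second order elliptic equations in non-divergence form,
Potential Anal. 52 (2020), 27--39.

\bibitem{Kh} R. Khasminskii, Stochastic stability of differential equations, 2nd ed., Springer, Heidelberg, 2012.

\bibitem{PV} E. Pardoux, A.Yu. Veretennikov, On the Poisson equation and diffusion approximation.~I,
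Ann. Probab. 29 (2001), 1061--1085.

\bibitem{Sp} S. Spanne, Some function spaces defined using the mean oscillation over cubes,
Ann. Scuola Norm. Sup. Pisa (3) 19 (1965), 593--608.

\bibitem{XXZ} P. Xia, L. Xie, X. Zhang, Derivative estimates for SDEs with singular and unbounded coefficients, arXiv:2604.00685.

\end{thebibliography}

\end{document}
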